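# The Lagrangian limiting absorption principle for long-range perturbations, and a threshold at $r^{-1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasy proved that the spectral family of an asymptotically conic space, conjugated by the outgoing phase, is Fredholm on b-Sobolev spaces for $\operatorname{Im}\sigma\ge0$, $\sigma\neq0$. He assumed perturbations of size $r^{-1}$ with leading terms. We prove the theorem for symbolic metric perturbations of size $r^{-\delta}$, for any $\delta>0$, and potentials of size $r^{-1/2}$. The exponent $1/2$ is optimal. For potentials of size $r^{-\nu}$ with $0<\nu<1/2$, the theorem holds after adding $-i\Gamma(\operatorname{Im}\sigma)r^{1-2\nu}$ to the phase, and we determine the critical value of $\Gamma$. Below that value the conjugated equation is not solvable even in tempered distributions. We also prove an estimate at the endpoint weight.

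## 1. Results

### 1.1. Setting

Let $M$ be a connected manifold of dimension $n\ge2$ with a smooth proper function $r\ge1$. For large $r$, assume $M\cong(r_0,\infty)_r\times Y$, where $(Y,h)$ is a closed Riemannian manifold. Put $x=1/r$ and $t=\log r$.

Let $H^s$, with norm $\|\cdot\|_s$, be the Sobolev spaces of a metric equal to $dt^2+h$ on the end. Set
$$H_{\rm b}^{s,\ell}=x^{\ell+n/2}H^s,\qquad \mathcal S=\bigcap_{s,\ell}H_{\rm b}^{s,\ell},\qquad \mathcal S'=\bigcup_{s,\ell}H_{\rm b}^{s,\ell}.$$
This is the normalization of [V]. A smooth function lies in $S^m$ if it and all its $(t,y)$-derivatives are $O(r^m)$. A tensor lies in $S^m$ if its components in the frame $\partial_r,r^{-1}\partial_y$ do.

For $\sigma\in\Sigma=\{\operatorname{Im}\sigma\ge0\}\setminus\{0\}$, consider the scalar operator
$$P(\sigma)=\Delta_g-i(2A+\operatorname{div}_gA)+V-\sigma^2-ib+W,\qquad \Delta_g\ge0 .$$
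The vector fields $A,b$ and the functions $V,W$ may be polynomials in $\sigma$. We assume, coefficientwise,
$$g-(dr^2+r^2h)\in S^{-\delta},\qquad A,V\in S^{-\nu}\ \text{real},\qquad b,W\in S^{-1}\ \text{complex}.$$
No leading terms are assumed. Without loss of generality, $0<\delta\le\nu\le\frac12$.

An *eikonal phase* is a function $\Phi=\sigma\rho+\phi_\sigma$ with the following properties. The function $\rho\in r+S^{1-\delta}$ is real, $\phi_\sigma$ is a Laurent polynomial in $\sigma$ with real coefficients in $S^{1-\nu}$, and
$$e_\sigma:=g^{-1}(d\Phi,d\Phi)+2A\Phi+V-\sigma^2\in S^{-1}.$$
Such phases exist by Lemma 1. Fix one and put
$$\alpha_\pm=-\frac r2\Big(b(r)\pm\frac{e_\sigma+W}{\sigma}\Big)\in S^0,$$
where $b(r)=dr(b)$.

### 1.2. Previous results

Vasy's main theorem [V, Theorem 1.1] treats $A=V=0$ and $\Phi=\sigma r$. It assumes that the metric perturbation, $b$ and $W$ lie in $S^{-1}$ and have leading terms. His $\alpha_\pm$ are the boundary values of ours. It gives the Fredholm property of (1.3) below, and uniform bounds for the inverse, when $\ell+\frac12<\operatorname{Im}\alpha_+$ and $s+\ell+\frac12>\operatorname{Im}\alpha_-$.

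Gell-Redman, Hassell, Shapiro and Zhang [GHSZ] proved a module regularity version for real $\sigma$ and potentials $O(r^{-2})$. Vasy [V2] and Sussman [S] carried the method to low energy, the latter for attractive Coulomb potentials. Hintz [Hi] developed the corresponding spectral theory for stationary wave operators on asymptotically flat spacetimes. To my knowledge, this conjugated Fredholm theory has not been extended to potentials decaying more slowly than $r^{-1}$.

For general long-range potentials on $\mathbb R^n$, Herbst and Skibsted [HS] and Ito and Skibsted [IS] proved strong radiation condition bounds for the limiting resolvent, using a real eikonal phase. These overlap with the real-energy Euclidean case of Theorem 1. They do not involve the exponentially growing conjugation at complex $\sigma$, which is where the threshold $1/2$ appears.

### 1.3. New results

Write $\epsilon=\operatorname{Im}\sigma$ and $Z=\nabla\Phi+A$. For large $r$, define real vector fields $U,\xi$ tangent to $Y$ by
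$$\frac{rZ}{Z(r)}=\partial_t+U+i\epsilon x^\nu\xi. \tag{1.1}$$
The left side is holomorphic in $\sigma$ and real for real $\sigma$, and $Z-\sigma\nabla\rho\in S^{-\nu}$. Hence the coefficients of $\partial_y$ in $U$ and $\xi$ lie in $S^{-\delta}$ and $S^0$ respectively, and they extend continuously in these spaces to real $\sigma$.

For $\nu<\frac12$, define the continuous function
$$\Gamma_*(\sigma)=\frac{|\sigma|^2}{2(1-2\nu)}\limsup_{r\to\infty}|\xi|_h^2. \tag{1.2}$$
Fix $\Gamma\in\mathbb R$, with $\Gamma=0$ if $\nu=\frac12$, and set
$$\Theta=\Phi-i\Gamma\epsilon\,r^{1-2\nu},\qquad \hat P(\sigma)=e^{-i\Theta}P(\sigma)e^{i\Theta}.$$
Call $(\sigma,s,\ell)$ *admissible* if:

- **(A1)** $\ell+\frac12<\liminf_{r\to\infty}\operatorname{Im}\alpha_+$.
- **(A2)** If $\sigma$ is real, then $s+\ell+\frac12>\limsup_{r\to\infty}\operatorname{Im}\alpha_-$.
- **(A3)** If $\nu<\frac12$, then $\Gamma>\Gamma_*(\sigma)$.

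For real $\sigma$ the operator does not depend on $\Gamma$. There (A3) matters only for uniformity in a complex neighborhood.

**Theorem 1.** Let $(\sigma,s,\ell)$ be admissible.

(i) The operator
$$\hat P(\sigma):\{u\in H_{\rm b}^{s,\ell}:\hat P(\sigma)u\in H_{\rm b}^{s,\ell+1}\}\to H_{\rm b}^{s,\ell+1} \tag{1.3}$$
is Fredholm of index zero. Its kernel and its cokernel $\{v\in H_{\rm b}^{-s,-\ell-1}:\hat P(\sigma)^*v=0\}$ are independent of the admissible pair $(s,\ell)$.

(ii) If $\sigma$ is real and $P(\sigma)$ is formally self-adjoint, then (1.3) is invertible. If $\epsilon>0$, it is invertible if and only if $P(\sigma):H^2(M,g)\to L^2(M,g)$ is. In that case $\hat P(\sigma)^{-1}=e^{-i\Theta}P(\sigma)^{-1}e^{i\Theta}$ on $C_c^\infty$.

(iii) For fixed $(s,\ell)$, the admissible $\sigma$ at which (1.3) is invertible form an open subset of $\Sigma$. On this set $\hat P(\sigma)^{-1}:H_{\rm b}^{s,\ell+1}\to H_{\rm b}^{s,\ell}$ is locally uniformly bounded. It is norm continuous as a map into $H_{\rm b}^{s',\ell'}$ for $s'<s$, $\ell'<\ell$. In particular, at real $\sigma$ it is the conjugated boundary value of the resolvent.

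Section 8 gives the versions for the three-index spaces of [V] and for the lower half plane.

**Theorem 2.** Let $\nu<\frac12$, $\epsilon>0$ and $\Gamma<\Gamma_*(\sigma)$. Then $\mathcal S\cap\hat P(\sigma)\mathcal S'$ has infinite codimension in $\mathcal S$. In particular, (1.3) is not Fredholm for any $s,\ell$.

**Example: the exponent $1/2$ is optimal.** Let $P(\sigma)=\Delta+V-\sigma^2$ on $\mathbb R^n$, where $V=r^{-\nu}v(y)$ for large $r$, $v$ is nonconstant, and $\delta=\nu<\frac12$. Every eikonal phase satisfies $2\sigma\partial_r(\Phi-\sigma r)+V\in S^{-2\nu}$. Therefore
$$\Phi=\sigma r-\frac{r^{1-\nu}v}{2\sigma(1-\nu)}+S^{1-2\nu},\qquad 
\Gamma_*(\sigma)=\frac{(\operatorname{Re}\sigma)^2\max|dv|_h^2}{2(1-2\nu)(1-\nu)^2|\sigma|^6}.$$
So with the uncorrected phase ($\Gamma=0$), the Fredholm property fails whenever $\sigma^2\notin\mathbb R$. For $\nu=\frac12$ it holds by Theorem 1.

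The last result reaches the weight $\ell=-\frac12$, which is excluded in [V]. Suppose $P(\sigma)$ is formally self-adjoint for all real $\sigma$. We can then absorb $b,W$ into $A,V$, and Lemma 1 gives a phase with $e_\sigma\in S^{-2}$. Let $(\chi_j)_{j\ge0}$ be a uniformly smooth partition of unity with $\operatorname{supp}\chi_j\subset\{|t-j|\le1\}$.

**Theorem 3.** Suppose $b=W=0$, $e_\sigma\in S^{-2}$ and $s>0$. Locally uniformly on the set of $\sigma\in\Sigma$ where (A3) holds and $\hat P(\sigma)$ is invertible,
$$\sup_j\|\chi_j\hat P(\sigma)^{-1}f\|_{H_{\rm b}^{s,-1/2}}\le C\sum_j\|\chi_jf\|_{H_{\rm b}^{s,1/2}}.$$

This is the Agmon–Hörmander estimate [AH] with $s$ Lagrangian derivatives on both sides.

We do not decide the borderline case $\Gamma=\Gamma_*(\sigma)$, $\epsilon>0$, and we do not treat high energies.

The proof of Theorem 1 uses one multiplier on the whole end, with a large parameter that removes the need for a normal operator. The device of adding a multiple of the operator to the commutator comes from [V, §4] and [V2]. Theorem 2 uses Hörmander's bracket construction [H1], in the semiclassical form pointed out by Zworski [Z].

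## 2. Reduction to a cylinder

**Lemma 1.** There is an eikonal phase with $e_\sigma\in S^{-2}$.

*Proof.* Suppose $\Phi-\sigma r\in S^{1-\delta}$ and the error $e$ of $\Phi$ lies in $S^{-m}$ with $m\ge\delta$. Decreasing $m$ slightly if necessary, assume $m\neq1$. Set $\varphi=-(2\sigma)^{-1}\int^re\,dr$, integrating from a fixed radius if $m<1$ and from infinity if $m>1$, and cut $\varphi$ off to the end. Then $\varphi\in S^{1-m}$, and the error of $\Phi+\varphi$ is
$$e+2Z\varphi+g^{-1}(d\varphi,d\varphi)\in S^{-m-\delta}.$$
This step preserves Laurent polynomials with real coefficients.

First iterate it with $A=V=0$ and $\sigma=1$, starting from $r$. This gives $\rho$ with $|d\rho|^2-1\in S^{-2}$. Then iterate it for the given $A,V$, starting from $\sigma\rho$, whose error lies in $S^{-\nu}$. ∎

Fix $\sigma_0\in\Sigma$. All statements in §§2–4 are uniform for $\sigma\in\Sigma$ near $\sigma_0$. Let $k$ be a smooth function, obtained by cutting off $Z(r)-\sigma$, such that $k=Z(r)$ for large $r$ and $|k-\sigma|\le|\sigma|/2$ everywhere. Put
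$$L=L_+=\frac1{2k}\,r^{\ell+1+n/2}\,\hat P(\sigma)\,r^{-\ell-n/2},\qquad L_-=-L^*,$$
where the adjoint is taken in $H^0$. Then (1.3) is equivalent to $L:\{u\in H^s:Lu\in H^s\}\to H^s$.

Let $\mathcal D^j$ denote the differential operators of order at most $j$ in $(t,y)$ with $S^0$ coefficients. Write $D=-i\partial$, let $(\tau,\eta)$ be dual to $(t,y)$, and set
$$\gamma=\ell+\tfrac12,\qquad \kappa_1=\frac{\operatorname{Re}\sigma}{2|\sigma|^2},\qquad\kappa_2=\frac1{2|\sigma|^2},\qquad \Gamma'=(1-2\nu)\Gamma,$$
$$H_0=D_txD_t+x\Delta_h,\qquad N=\kappa_2H_0-x^\nu\xi\cdot D_y+\Gamma'x^{2\nu-1}.$$

**Lemma 2.** For large $t$,
$$L_\pm=\pm(H+T)+xF_\pm+w_\pm-i\epsilon N+R_\pm, \tag{2.1}$$
where:

- $H=H^*\in\kappa_1H_0+x^{1+\delta}\mathcal D^2$.
- $T=T^*\in-i(\partial_t+U)+S^{-\delta}$, so $T-D_t\in x^\delta\mathcal D^1$.
- $w_+=i\gamma-\alpha_+$ and $w_-=-\overline{w_+}$.
- $F_+,F_-\in\mathcal D^1$ have principal symbols $f,-\bar f$. The coefficient of $\tau$ in $f$ is $(2i\gamma-\alpha_+-\alpha_-)/(2\sigma)$ modulo $S^{-\delta}$. If $\gamma=0$ and $b=0$, then $F_\pm\in x^\delta\mathcal D^1$.
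- $R_\pm\in x^\delta\mathcal D^0+\epsilon x^\delta\big(x\mathcal D^2+x^\nu\mathcal D^1+(1-2\nu)x^{2\nu-1}\mathcal D^0\big)$.

*Proof.* We have
$$e^{-i\Phi}Pe^{i\Phi}=\Delta_g-i(2Z+\operatorname{div}_gZ)-ib+(e_\sigma+W+b\Phi).$$
Also $(2k)^{-1}=\kappa_1+k_1-i\epsilon(\kappa_2+k_2)$ with real $k_1,k_2\in S^{-\delta}$. We treat the terms in turn.

First,
$$r^{\ell+1+n/2}\Delta_gr^{-\ell-n/2}\in H_0+2i\gamma xD_t+x\mathcal D^0+x^{1+\delta}\mathcal D^2,$$
and this operator has real principal symbol. After multiplication by $(2k)^{-1}$, it gives $H-i\epsilon\kappa_2H_0$, the part $2i\gamma(2\sigma)^{-1}D_t+x^\delta\mathcal D^1$ of $F_+$, and terms of $R_+$.

Next, $r\operatorname{div}_gZ/(2k)\in\frac{n-1}2+S^{-\delta}$. By (1.1), the second term gives $T+i\gamma+i\epsilon x^\nu\xi\cdot D_y$ modulo $S^{-\delta}$.

The term $-ib$ adds $-ir^2b/(2k)$ to $F_+$, modulo terms of $R_+$. Here $rb(r)=-\alpha_+-\alpha_-$. The last term gives $-\alpha_+$ modulo $S^{-\delta}$.

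Finally, conjugate by $e^\omega$ with $\omega=\Gamma\epsilon r^{1-2\nu}$. The term $-2iZ$ produces exactly $-irZ\omega/k=-i\epsilon\Gamma'x^{2\nu-1}$. The other new terms are
$$\frac r{2k}\big(-2\nabla\omega+\Delta_g\omega-|d\omega|^2-ib\omega\big)\in\epsilon\Gamma'\big(x^{2\nu}\mathcal D^1+x^{4\nu-1}\mathcal D^0\big).$$
They belong to $R_+$ because $\delta\le\nu$. The formula for $L_-$ follows by taking adjoints. ∎

## 3. The calculus

Write $z=(t,y)$ and $\zeta=(\tau,\eta)$. For $\lambda\ge1$, put
$$\Lambda=(\lambda^2+\tau^2+|\eta|_h^2)^{1/2}.$$
We write $a\in S(m)$ if $|\partial_z^\alpha\partial_\zeta^\beta a|\le C_{\alpha\beta}m\Lambda^{-|\beta|}$ in a fixed finite atlas of $Y$, uniformly in $t$, $\lambda$ and any other parameters. A *weight* is a positive function $m\in S(m)$. Sums, products and real powers of weights are weights, and so are $x$ and $\Lambda$.

On each unit coordinate patch, this is the setting of the calculus for the metric $dz^2+\Lambda^{-2}d\zeta^2$ [H2, Chapter 18]. Let $\Psi(m)$ be the corresponding operators, with kernels supported where $|t-t'|$ is bounded. A partition of unity on $Y$, a cutoff in $t-t'$ and symmetrization give a quantization $\operatorname{Op}$ with $\operatorname{Op}(1)=I$. It commutes with translations in $t$ and sends real symbols to symmetric operators.

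We use the following standard facts.

- Principal symbols lie in $S(m)/S(m\Lambda^{-1})$. They multiply under composition and are conjugated under adjoints.
- If $G\in\Psi(m)$ and $G'\in\Psi(m')$ have principal symbols $a,a'$, then $i[G,G']\in\Psi(mm'\Lambda^{-1})$ has principal symbol $\{a,a'\}=\partial_\zeta a\,\partial_za'-\partial_za\,\partial_\zeta a'$.
- Elements of $\Psi(1)$ are uniformly bounded on $L^2$.

Set $\|u\|_{[m]}=\|\operatorname{Op}(m)u\|_{L^2}$.

**Lemma 3.** For large $\lambda$ and $u,v\in C_c^\infty$, the following hold with constants independent of $\lambda$.

(a) If $Q\in\Psi(mm')$, then $|\langle Qu,v\rangle|\le C\|u\|_{[m]}\|v\|_{[m']}$.

(b) If $Q=Q^*\in\Psi(m^2)$ has a principal symbol $\ge cm^2$ with $c>0$, then $\langle Qu,u\rangle\ge c'\|u\|_{[m]}^2$ with $c'>0$.

*Proof.* For any $j$, the parametrix construction gives $I=E\operatorname{Op}(m)+K$ with $E\in\Psi(1/m)$ and $K\in\Psi(\Lambda^{-j})$. Let $m_0(z)=m(z,0)$. For some $l$ we have $(\Lambda/\lambda)^{-2l}\lesssim m/m_0\lesssim(\Lambda/\lambda)^{2l}$. The norm
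$$|u|_*=\|(1+\lambda^{-2}(D_t^2+\Delta_h))^{-l}m_0u\|_{L^2}$$
therefore satisfies $|u|_*\le C\|u\|_{[m]}+C\lambda^{-1}|u|_*$. So $|u|_*\le C\|u\|_{[m]}$ for large $\lambda$. Insert the parametrix identities for $u$ and $v$ into $\langle Qu,v\rangle$. For large $j$ the factors containing $K$ are controlled by these weak norms. This proves (a).

For (b), let $B$ quantize the square root of the symbol. Then $Q-B^2\in\lambda^{-1}\Psi(m^2)$, and $\|u\|_{[m]}\le C\|Bu\|_{L^2}$ by (a). ∎

We will apply this to $u$ supported in $\{t>t_1\}$. Then symbols matter only for large $t$, and an element of $\Psi(x^\delta m^2)$ acts as an element of $e^{-\delta t_1}\Psi(m^2)$.

In the next lemma we use the calculus on all of $M$ with $\lambda=1$. Put $\varpi=(1+x^2\Lambda^2)^{1/2}$.

**Lemma 4.** For each $J$ there is $Q\in\Psi(x\varpi^{-2})$ such that $K=I-QL$ and $K'=I-LQ$ lie in $\Psi(\varpi^{-J})$. For each $s$, the space $C_c^\infty$ is dense in $\{u\in H^s:Lu\in H^s\}$ in the graph norm. The same holds for $L_-$.

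*Proof.* By Lemma 2, $xL\in(2k)^{-1}\Delta_g+x\mathcal D^1+\mathcal D^0$. Since $\Lambda^{-1}\lesssim\varpi^{-1}$, the operator $\operatorname{Op}\big(2k/(1+|\zeta|_g^2)\big)\,x$ works for $J=1$. A finite Neumann series gives any $J$.

If $u,Lu\in H^s$, then $u=QLu+Ku$. Since $x\varpi^{-1}\le\Lambda^{-1}$, this gives $xu\in H^{s+1}$.

Let $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The commutators $[L,\chi(t-j)]$ are bounded in $x\mathcal D^1+\mathcal D^0$ and supported in $j\le t\le j+1$. Hence $\chi(t-j)u\to u$ in the graph norm. Compactly supported elements of the domain lie in $H^{s+2}$ by ellipticity, and can be mollified. The proof for $L_-$ is identical. ∎

## 4. The estimate at infinity

**Proposition 5.** Let $(\sigma_0,s,\ell)$ be admissible. There are $t_1,C$ such that for $\sigma\in\Sigma$ near $\sigma_0$, all $\mu\ge0$, and all $u\in C_c^\infty(\{t>t_1\})$,
$$(1+\mu)\|u\|_{\pm s}\le C\|(L_\pm-i\mu)u\|_{\pm s}.$$

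*Proof.* Introduce the weights
$$X=x^{1/2}\Lambda,\qquad d=X^2+x^\nu\Lambda+(1-2\nu)x^{2\nu-1}.$$
In (2.1), add $\kappa_1\lambda^2x$ to $H$ and $\kappa_2\lambda^2x$ to $N$, and compensate in $R_\pm$. Then $R_\pm\in\lambda^2\Psi(x^\delta(1+\epsilon d))$. The operators $H\in\Psi(X^2)$ and $N\in\Psi(d)$ now have real principal symbols
$$p\in\kappa_1X^2+S(x^\delta X^2),\qquad q=\kappa_2X^2-x^\nu\xi\cdot\eta+\Gamma'x^{2\nu-1}.$$

**Step 1: the damping term.** There is $C_2\ge0$, equal to $0$ if $\nu<\frac12$, such that for large $t$
$$q+C_2\frac X{1+X^2}\ge c\,d. \tag{4.1}$$

If $\nu<\frac12$, condition (A3) says exactly that $\limsup|\xi|^2<4\kappa_2\Gamma'$. So
$$q\ge\kappa_2X^2-|\xi|Xx^{\nu-1/2}+\Gamma'x^{2\nu-1}\ge c(X^2+x^{2\nu-1}),$$
which implies (4.1).

If $\nu=\frac12$, then $d=X^2+X$ and $q\ge\kappa_2X^2-CX$. Thus (4.1) holds for large $X$, and a large $C_2$ makes it hold for bounded $X$.

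**Step 2: the multiplier.** With $C_1\ge0$ to be chosen, put
$$\psi=2s\log\Lambda+C_1\frac{\tau^2}{\Lambda^2}+4C_2\epsilon\arctan X,\qquad a=e^{\pm\psi}. \tag{4.2}$$
Then $a$ is a weight comparable to $\Lambda^{\pm2s}$, and
$$-\partial_t\psi=2C_2\epsilon\frac{X}{1+X^2}.$$
Let $G=\operatorname{Op}(a)$. Let $G_1\in\Psi(a\Lambda^{-1})$ have a real principal symbol $a_1$, also to be chosen. Set
$$\mathcal M=G_1-iG,\qquad\mathcal Q=\mathcal M^*L_\pm+L_\pm^*\mathcal M=i(GL_\pm-L_\pm^*G)+G_1^*L_\pm+L_\pm^*G_1.$$
The terms of (2.1) contribute to $\mathcal Q$ as follows.

1. $\pm H+xF_\pm$ gives an element of $\Psi(x\Lambda a)$ with principal symbol $-a(\{p,\psi\}+2x\operatorname{Im}f)\pm2pa_1$.
2. $\pm D_t$ gives exactly $\operatorname{Op}(-a\,\partial_t\psi)\pm(G_1^*D_t+D_tG_1)$.
3. $w_\pm$ gives an element of $\Psi(a)$ with principal symbol $2a(\operatorname{Im}\alpha_+-\gamma)$.
4. $-i\epsilon N$ gives an element of $\epsilon\Psi(ad)$ with principal symbol $2\epsilon aq$.
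5. $\pm(T-D_t)+R_\pm$ gives an element of $\lambda^2\Psi(x^\delta a(1+\epsilon d))$.

Put $m^2=a(1+\epsilon d)$. We will arrange that
$$\mathcal Q\in\mathcal Q_0+\lambda^2\Psi(x^\delta m^2), \tag{4.3}$$
where $\mathcal Q_0=\mathcal Q_0^*\in\Psi(m^2)$ has principal symbol $\ge cm^2$ for large $t$.

**Step 3: nonreal $\sigma_0$.** Take $C_1=0$ and $G_1=0$. Since $\epsilon$ is bounded below, contribution 1 lies in $\Psi(m^2\Lambda^{-1})$. The principal symbols of contributions 2–4 add up to
$$2a(\operatorname{Im}\alpha_+-\gamma)+2\epsilon a\Big(q+C_2\frac X{1+X^2}\Big).$$
By (A1) and (4.1), this proves (4.3).

**Step 4: real $\sigma_0$.** Now $\kappa_1$ is bounded away from $0$, so $|p|\simeq X^2$ for large $t$. Choose
$$a_1=\pm a\,\frac{\{p,\psi\}+2x\operatorname{Im}f}{2p}. \tag{4.4}$$
The principal symbol of contribution 1 then vanishes. So that contribution lies in $\Psi(xa)$ and is part of the remainder in (4.3).

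Write $\hat\tau=\tau/\Lambda$. Both $X^2$ and $\psi$ are functions of $t,\tau,|\eta|_h^2$, and $\{X^2,\arctan X\}=0$. Hence
$$\{X^2,\psi\}=2X^2\tau\Lambda^{-2}\big(s+C_1(1-\hat\tau^2)\big). \tag{4.5}$$
By Lemma 2,
$$\frac{\operatorname{Im}f}{\kappa_1}=(2\gamma-\operatorname{Im}\alpha_+-\operatorname{Im}\alpha_-)\tau+O(|\eta|)+O\big((x^\delta+\epsilon)\Lambda\big).$$

The principal symbols of contributions 2–4 add up to
$$2aI+2\epsilon a\Big(q+C_2\frac X{1+X^2}\Big),\qquad I=\operatorname{Im}\alpha_+-\gamma\pm\frac{\tau a_1}{a}.$$
Put $\vartheta=|\hat\tau|(1-\hat\tau^2)^{1/2}$, so that $|\tau||\eta|\Lambda^{-2}\le\vartheta$. The preceding formulas give
$$I\ge(\operatorname{Im}\alpha_+-\gamma)(1-\hat\tau^2)+(s+\gamma-\operatorname{Im}\alpha_-)\hat\tau^2+C_1\vartheta^2-C\vartheta-O(x^\delta+\epsilon),$$
with $C$ independent of $C_1$.

By (A1) and (A2), the first two terms have sum at least some $c>0$ for large $t$. Choose $C_1$ so large that $C_1\vartheta^2-C\vartheta\ge-c/2$. Then $I\ge c/4$ for large $t$ and $\sigma$ near $\sigma_0$. Together with (4.1), this proves (4.3).

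**Step 5: conclusion.** Fix $\lambda$ large enough for Lemma 3. Then take $t_1$ so large that $\lambda^2e^{-\delta t_1}$ is small. By (4.3),
$$2\operatorname{Re}\langle L_\pm u,\mathcal Mu\rangle=\langle\mathcal Qu,u\rangle\ge c\|u\|_{[m]}^2\ge c'\|u\|_{\pm s}^2.$$
Replacing $L_\pm$ by $L_\pm-i\mu$ adds $\mu(2G+iG_1-iG_1^*)$ to $\mathcal Q$. The operator in parentheses has principal symbol $2a$, so Lemma 3(b) applies to it as well. Thus
$$c(1+\mu)\|u\|_{\pm s}^2\le2\operatorname{Re}\langle(L_\pm-i\mu)u,\mathcal Mu\rangle\le C\|(L_\pm-i\mu)u\|_{\pm s}\|u\|_{\pm s}.\qquad∎$$

## 5. Proof of Theorem 1

### Part (i)

Since $|k-\sigma|\le|\sigma|/2$, the function $k$ avoids $-i[0,\infty)$. So $r|\zeta|_g^2/(2k)-i$ never vanishes, and $L_\pm-i\mu$ is elliptic with parameter on compact sets. Let $\chi,\tilde\chi\in C_c^\infty$ with $\tilde\chi=1$ near $\operatorname{supp}\chi$. The local elliptic parametrix, semiclassical with parameter $\mu^{-1/2}$ when $\mu$ is large, gives
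$$(1+\mu)\|\chi u\|_{\pm s}+\|\chi u\|_{\pm s+1}\le C\big(\|(L_\pm-i\mu)u\|_{\pm s}+\|\tilde\chi u\|_{\pm s-1}\big).$$

Apply Proposition 5 to a cutoff of $u$ supported in $\{t>t_1\}$. The commutator with the cutoff has order one and compact support, so the last estimate controls it. For a fixed $\tilde\chi\in C_c^\infty$ and all $\mu\ge0$, we obtain
$$(1+\mu)\|u\|_{\pm s}\le C\big(\|(L_\pm-i\mu)u\|_{\pm s}+\|\tilde\chi u\|_{\pm s-1}\big). \tag{5.1}$$
By Lemma 4, this holds whenever $u,L_\pm u\in H^{\pm s}$.

Let $\mathcal X=\{u\in H^s:Lu\in H^s\}$. By (5.1), the operators $L-i\mu:\mathcal X\to H^s$, $\mu\ge0$, form a norm continuous family with closed ranges and finite-dimensional kernels. For large $\mu$ the last term of (5.1) can be absorbed. Then $L-i\mu$ is injective on $H^s$, and $(L-i\mu)^*=-(L_--i\mu)$ is injective on $H^{-s}$. So $L-i\mu$ is invertible. The index of semi-Fredholm operators is locally constant, so $L$ is Fredholm of index zero. By Lemma 4, the annihilator of its range is the stated cokernel.

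Suppose $(s,\ell)$ and $(s',\ell')$ are admissible, with $s\le s'$ and $\ell\le\ell'$. Passing to the primed orders can only shrink the kernel and enlarge the cokernel. Both indices vanish, so neither space changes. The componentwise maximum of two admissible pairs is admissible, which proves (i).

### Part (iii)

Admissibility is an open condition in $\Sigma$. Suppose (1.3) is invertible at $\sigma_0$. We claim that $\|u\|_s\le C\|L(\sigma)u\|_s$ on the domain of $L(\sigma)$, for $\sigma$ near $\sigma_0$.

Otherwise there are $\sigma_j\to\sigma_0$ and $u_j$ with $\|u_j\|_s=1$ and $L(\sigma_j)u_j\to0$ in $H^s$. A weak subsequential limit lies in the kernel of $L(\sigma_0)$. It is nonzero by (5.1) and Rellich's lemma, a contradiction. Since the index is zero, the claim gives invertibility and uniform bounds near $\sigma_0$. The same argument applies to small perturbations of $b,W$ in $S^{-1}$.

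Now let $\sigma_j\to\sigma_0$ and $f_j\rightharpoonup f$ in $H_{\rm b}^{s,\ell+1}$. By the uniform bound and uniqueness, both $\hat P(\sigma_j)^{-1}f_j$ and $\hat P(\sigma_0)^{-1}f_j$ converge weakly in $H_{\rm b}^{s,\ell}$ to $\hat P(\sigma_0)^{-1}f$. The inclusion into $H_{\rm b}^{s',\ell'}$ is compact, and norm continuity follows. The identification with the boundary value of the resolvent then follows from (ii).

### Part (ii) for $\epsilon>0$

The operator $P(\sigma):H^2(M,g)\to L^2(M,g)$ is a compact perturbation of the invertible operator $\Delta_g-\sigma^2$. So it is Fredholm of index zero. Since $\operatorname{Im}\Theta=\epsilon r+O(r^{1-\delta})$, multiplication by $e^{i\Theta}$ maps $H_{\rm b}^{\infty,\ell}$ into $\mathcal S$.

If $P(\sigma)$ is invertible, then $\hat P(\sigma)$ is injective, because its kernel lies in $H_{\rm b}^{\infty,\ell}$ by (i). Hence it is invertible.

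Conversely, suppose (1.3) is invertible. By (i), it is invertible for every $s$. For $f\in C_c^\infty$, the function $u=e^{i\Theta}\hat P(\sigma)^{-1}e^{-i\Theta}f$ lies in $\mathcal S$ and solves $P(\sigma)u=f$. So $P(\sigma)$ has dense range and is invertible, with the stated inverse.

### Part (ii) for real $\sigma$

Self-adjointness implies that $b$ is real and $\operatorname{Im}W\in S^{-2}$. So $\operatorname{Im}\alpha_\pm\to0$, and $\hat P=\hat P(\sigma)$ is symmetric on $L^2(M,g)$. Let $u$ be in the kernel. By (i), $u\in H_{\rm b}^{\infty,-3/4}$.

*Rapid decay.* Let $\chi$ be a nonincreasing cutoff, equal to $1$ near $0$ and to $0$ near infinity, with $\chi'<0$ on $[1,2]$. For large $R$ we have $\langle i[\hat P,\chi(r/R)]u,u\rangle_g=0$, and
$$i[\hat P,\chi(r/R)]\in2kR^{-1}\chi'(r/R)+x^2\mathcal D^1,$$
uniformly in $R$ and with support in $r\simeq R$. Hence
$$\int_{R<r<2R}|u|^2\,dg\le CR^{-1}R^{3/2},$$
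so $u\in H_{\rm b}^{0,-1/3}$.

Thus $u$ belongs to the cokernel for $(s,\ell)=(1,-\frac23)$. By (i), it belongs to the cokernel for $(j+1,-j-1)$ for every $j\ge0$. That is, $u\in H_{\rm b}^{-j-1,j}$. Interpolating with $H_{\rm b}^{\infty,-3/4}$ gives $u\in\mathcal S$.

*Vanishing near infinity.* We use a Carleman estimate with a convexified weight, following the method of [H2, §17.2]. Let $J^2=dg/(dt\,dh)$ be the ratio of the volume densities. The operator $\mathcal P=JrP(\sigma)rJ^{-1}$ is symmetric on the cylinder, and
$$\mathcal P\in D_t^2+\Delta_h-\sigma^2r^2+x^\delta(\mathcal D^2+r\mathcal D^1+r^2\mathcal D^0).$$
For large $\mu$, put $\varphi=\mu(t+x^{\delta/2})$ and $\omega=\mu+r$. Then $e^\varphi\mathcal Pe^{-\varphi}=\mathcal A+i\mathcal B$, where $\mathcal A,\mathcal B$ are symmetric and, uniformly in $\mu$,
$$\mathcal A\in D_t^2+\Delta_h-\sigma^2r^2-\varphi'^2+x^\delta(\mathcal D^2+\omega\mathcal D^1+\omega^2\mathcal D^0),$$
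$$\mathcal B\in\varphi'D_t+D_t\varphi'+\mu x^\delta(\mathcal D^1+\omega\mathcal D^0).$$
It follows that
$$i[\mathcal A,\mathcal B]\in4D_t\varphi''D_t-\varphi''''+4\sigma^2r^2\varphi'+4\varphi'^2\varphi''+\mu x^\delta(\mathcal D^2+\omega\mathcal D^1+\omega^2\mathcal D^0).$$

Let $v\in\mathcal S$ be supported in $\{t\ge t_2\}$, with $t_2$ large. Since $\varphi'\simeq\mu$ and $\varphi''\simeq\mu x^{\delta/2}$, the quadratic form of the explicit terms is at least $c\mu\|x^{\delta/4}\omega v\|^2$. Integration by parts gives
$$\|x^{\delta/2}\nabla_{t,y}v\|^2\le C|\langle\mathcal Av,x^\delta v\rangle|+C\|x^{\delta/2}\omega v\|^2.$$
So the form of the remainder is at most $\|\mathcal Av\|^2+C\mu\|x^{\delta/2}\omega v\|^2$ in absolute value. Now use
$$\|(\mathcal A+i\mathcal B)v\|^2=\|\mathcal Av\|^2+\|\mathcal Bv\|^2+\langle i[\mathcal A,\mathcal B]v,v\rangle.$$
For a fixed large $t_2$ and all large $\mu$, we obtain $\|e^\varphi v\|\le C\|e^\varphi\mathcal Pv\|$.

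Apply this to $Jr^{-1}e^{i\Phi}u$ multiplied by a cutoff that equals $1$ for $t\ge t_2+1$. The right side is $O(e^{\varphi(t_2+1)})$. Letting $\mu\to\infty$ shows that $u=0$ for $t>t_2+1$. Unique continuation for second order elliptic operators with real principal part gives $u=0$ on $M$. ∎

## 6. Proof of Theorem 2

It suffices to treat $L$, for any fixed $\ell$. We construct approximate null vectors of $L^*=-L_-$ that escape to infinity.

**Step 1: rescaling.** Choose $(t_j,y_j)$ with $t_j\to\infty$, $y_j\to y_\infty$ and $|\xi(t_j,y_j)|\to\limsup|\xi|$. Use coordinates on $Y$ in which $h(y_\infty)$ is Euclidean. Let $y_j(t)$ solve $\dot y_j=U(t,y_j)$ with $y_j(t_j)=y_j$. Put
$$r_j=e^{t_j},\qquad\hbar=r_j^{2\nu-1}\to0,\qquad t=t_j+t',\qquad y=y_j(t)+r_j^{-\nu}y'.$$
On compact sets in $(t',y')$, with all derivatives,
$$\partial_t+U=\partial_{t'}+O(r_j^{-\delta})\partial_{y'},\qquad r_j^{-\nu}\partial_y=\partial_{y'},\qquad r_j^{-\nu}\partial_t=r_j^{-\nu}\partial_{t'}+O(r_j^{-\delta})\partial_{y'}.$$
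Also
$$\hbar x=\hbar^2r_j^{-2\nu}e^{-t'},\qquad \hbar x^\nu=\hbar r_j^{-\nu}e^{-\nu t'},\qquad \hbar x^{2\nu-1}=e^{(1-2\nu)t'}.$$
Along a subsequence, the coefficients of $\xi$ converge in $C^\infty_{\rm loc}$ to a bounded function $\xi_\infty(t')$.

Drop the primes. By (2.1), $\hbar L^*=\sum_{|\alpha|\le2}c_{\alpha,j}(z)(\hbar D)^\alpha$. The polynomials $p_j=\sum c_{\alpha,j}\zeta^\alpha$ converge, coefficientwise in $C^\infty_{\rm loc}$, to
$$p_\infty=\tau+\kappa_1e^{-t}|\eta|^2+i\epsilon q_\infty(t,\eta),$$
$$q_\infty=\kappa_2e^{-t}|\eta|^2-e^{-\nu t}\xi_\infty(t)\cdot\eta+\Gamma'e^{(1-2\nu)t}.$$

**Step 2: a sign change.** Choose a unit vector $\mathbf e$ with $\xi_\infty(0)\cdot\mathbf e=|\xi_\infty(0)|$. The roots $\varrho_\pm(t)$ of $\varrho\mapsto q_\infty(t,\varrho\mathbf e)$ satisfy
$$(\varrho_+-\varrho_-)^2=\kappa_2^{-2}e^{2(1-\nu)t}\big((\xi_\infty(t)\cdot\mathbf e)^2-4\kappa_2\Gamma'\big).$$
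The right side is positive at $t=0$ because $\Gamma<\Gamma_*$, and it tends to $0$ as $t\to-\infty$. So at some $t_*$ both it and its derivative are positive. Near $t_*$ the roots are real and smooth, and
$$\sum_\pm(\partial_tq_\infty)(t_*,\varrho_\pm\mathbf e)=-\kappa_2e^{-t_*}(\varrho_+-\varrho_-)(\varrho_+'-\varrho_-')<0.$$
Hence there is a real $\eta_*$ with
$$q_\infty(t_*,\eta_*)=0,\qquad\partial_tq_\infty(t_*,\eta_*)<0. \tag{6.1}$$

**Step 3: quasimodes.** By (6.1), the map $(t,\tau)\mapsto p_\infty(t,0,\tau,\eta_*)\in\mathbb C$ has a nondegenerate zero. So for large $j$, the polynomial $p_j$ has real zeros $(z_j,\tau_j,\eta_*)$ converging to it, with $z_j=(t_j^*,0)$.

Fix an integer $K\ge1$ and a small $\theta>0$. Since $\partial_\tau p_j\to1$, we can solve
$$p_j(z,d\phi_j)=O(|z-z_j|^{2K}),\qquad\phi_j(t_j^*,y)=\eta_*\cdot y+\tfrac i2\theta|y|^2,\qquad\partial_t\phi_j(z_j)=\tau_j$$
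by determining the Taylor coefficients of a polynomial $\phi_j$ recursively. These coefficients converge as $j\to\infty$. The limiting Hessian satisfies
$$\operatorname{Im}\phi''=\begin{pmatrix}-\epsilon\,\partial_tq_\infty(t_*,\eta_*)+O(\theta)&O(\theta)\\O(\theta)&\theta I\end{pmatrix},$$
which is positive definite for small $\theta$. So $\operatorname{Im}\phi_j\simeq|z-z_j|^2$ on a neighborhood independent of $j$.

Write
$$e^{-i\phi_j/\hbar}\,\hbar L^*\,e^{i\phi_j/\hbar}=p_j(z,d\phi_j)+\hbar\mathcal T_1+\hbar^2\mathcal T_2.$$
The operator $\mathcal T_1$ has order one, and its $D_t$-coefficient tends to $1$. Therefore the transport equations $\mathcal T_1u_0=0$ and $\mathcal T_1u_l=-\mathcal T_2u_{l-1}$, $1\le l<K$, can be solved modulo $O(|z-z_j|^{2K})$ by polynomials bounded in $j$, with $u_0(z_j)=1$. With a fixed cutoff $\chi$ equal to $1$ near $(t_*,0)$, put
$$v=\chi e^{i\phi_j/\hbar}\sum_{l<K}\hbar^lu_l.$$
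In the rescaled coordinates,
$$\|v\|_{L^2}\simeq\hbar^{n/4},\qquad\partial^\alpha v=O(\hbar^{-|\alpha|}),\qquad\partial^\alpha(\hbar L^*v)=O(\hbar^{K-|\alpha|}).$$

Return to the original coordinates and normalize $\|v\|_0=1$. Let $\|\cdot\|_{(l)}$, $l\ge1$, be increasing norms defining the topology of $\mathcal S$. Weights and derivatives cost only fixed powers of $r_j$. So there are exponents $M_l$, independent of $K$, such that
$$\|v\|_{(l)}\le C_{l,K}r_j^{M_l},\qquad\|L^*v\|_{(l)}\le C_{l,K}r_j^{M_l-(1-2\nu)K}.$$

**Step 4: nonsolvability.** For each $l$, choose first $K$ and then $j$ large. This gives $v_l\in C_c^\infty$ with disjoint supports such that
$$\|v_l\|_0=1,\qquad\|v_l\|_{(l)}\|L^*v_l\|_{(l)}\le4^{-l}.$$
Put $c_l=2^{-l}/\|v_l\|_{(l)}$. For any bounded sequence $(\beta_l)$, the sum $f=\sum\beta_lc_lv_l$ lies in $\mathcal S$. If $Lu=f$ with $u\in\mathcal S'$, then for large $l$
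$$|\beta_l|c_l=|\langle u,L^*v_l\rangle|\le C\|L^*v_l\|_{(l)}\le C2^{-l}c_l.$$
So $\beta_l\to0$. The null sequences have infinite codimension among bounded sequences, which proves the theorem. ∎

## 7. Proof of Theorem 3

Define $L$ with $\ell=-\frac12$. Then $\gamma=0$, $w_+\in S^{-1}$ and $F_+\in x^\delta\mathcal D^1$. Write
$$\|u\|_{B}=\sum_j\|\chi_ju\|_s,\qquad\|u\|_{B^*}=\sup_j\|\chi_ju\|_s.$$
Let $c_0=\frac12\min(s,\delta)$. For $j\ge0$ and $0<\theta\le c_0/2$, put
$$\beta(t)=\theta+\tfrac12c_0\operatorname{sech}(t-j).$$

Repeat the proof of Proposition 5 for the sign $+$, replacing (4.2) by
$$\psi=2s\log\Lambda+4C_2\epsilon\arctan X-\int_0^t\beta,\qquad a=e^\psi\simeq x^\theta\Lambda^{2s},$$
and taking $m^2=a(\beta+\epsilon d)$. The functions $\beta,a,m$ are weights uniformly in $j$ and $\theta$. The list of contributions in Step 2 remains valid.

For nonreal $\sigma_0$, take $G_1=0$. Contribution 1 again lies in $\Psi(m^2\Lambda^{-1})$.

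For real $\sigma_0$, define $a_1$ by (4.4), so that contribution 1 lies in $\Psi(xa)$. In place of (4.5) we have $\{X^2,\psi\}=2X^2\tau\Lambda^{-2}(s-\beta)$. Thus $a_1=(s-\beta)a\tau\Lambda^{-2}$ modulo $S(x^\delta a\Lambda^{-1})$, and we may choose
$$G_1\in G_2D_t+\Psi(x^\delta a\Lambda^{-1}),\qquad G_2=\operatorname{Op}\big((s-\beta)a\Lambda^{-2}\big).$$
Then $G_1^*D_t+D_tG_1\in2D_tG_2D_t+\Psi(x^\delta a)$. Since $s-\beta\ge s/2$, Lemma 3(b) shows that $D_tG_2D_t\ge0$ for large $\lambda$.

In both cases, $\operatorname{Op}(-a\,\partial_t\psi)$ and contribution 4 together give an element of $\Psi(m^2)$ with principal symbol
$$a\beta+2\epsilon a\Big(q+C_2\frac X{1+X^2}\Big)\ge cm^2.$$
All remaining terms lie in $\lambda^2\Psi(x^\delta m^2)+\lambda^2\Psi(x^\delta a)$. Fix $\lambda$ and then $t_1$, independently of $j$ and $\theta$. Since $\beta\gtrsim1$ near $\operatorname{supp}\chi_j$, we obtain for $u\in C_c^\infty(\{t>t_1\})$
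$$\|\chi_jx^{\theta/2}u\|_s^2\le C|\langle Lu,\mathcal Mu\rangle|+C\|x^{\delta/2}u\|_s^2.$$

The operator $\mathcal M$ is bounded in $\Psi(x^\theta\Lambda^{2s})$ and moves supports a bounded distance in $t$. So the pairing is at most $C\|x^{\theta/2}Lu\|_B\|x^{\theta/2}u\|_{B^*}$. Taking the supremum over $j$ gives
$$\|x^{\theta/2}u\|_{B^*}\le C\|x^{\theta/2}Lu\|_B+C\|x^{\delta/2}u\|_s, \tag{7.1}$$
with $C$ independent of $\theta$.

Each term of (7.1) is continuous in the norm $\|x^{\theta/4}u\|_s+\|x^{\theta/4}Lu\|_s$. By the approximation in Lemma 4, with $\ell=-\frac12-\frac\theta4$, the estimate extends to all $u$ supported in $\{t\ge t_1+1\}$ for which this norm is finite.

Now let $\|f\|_B<\infty$. By Theorem 1, the solution of $Lu=f$ satisfies $x^{\theta/4}u\in H^s$ for every $\theta>0$, and
$$\|x^{\delta/2}u\|_s\le C\|x^{c_0}u\|_s\le C\|f\|_B.$$
On compact sets, ellipticity bounds the $H^{s+2}$ norm of $u$ by $C\|f\|_B$. Apply (7.1) to a cutoff of $u$ and let $\theta\to0$. This gives $\|u\|_{B^*}\le C\|f\|_B$, which is the assertion. ∎

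## 8. The other forms of Vasy's theorem

**Three-index spaces.** Fix $s$ and take $\lambda=1$. For $j\in\mathbb R$, let $\mathcal Y_j$ be the Sobolev space of the weight $\Lambda^s\varpi^j$, and put $\mathcal X_j=\{u\in\mathcal Y_{j+2}:Lu\in\mathcal Y_j\}$. In the notation of [V], the map $L:\mathcal X_j\to\mathcal Y_j$ is
$$\hat P(\sigma):\{u\in H_{\rm sc,b}^{m,s+\ell,\ell}:\hat P(\sigma)u\in H_{\rm sc,b}^{m-2,s+\ell+1,\ell+1}\}\to H_{\rm sc,b}^{m-2,s+\ell+1,\ell+1},$$
with $m=s+j+2$.

By Lemma 4, $\mathcal X_0=\mathcal X$. For $j<j'$, the operator $L$ induces a bijection $\mathcal X_j/\mathcal X_{j'}\to\mathcal Y_j/\mathcal Y_{j'}$, whose inverse is induced by $Q$ for large $J$. Hence the kernel and cokernel do not depend on $j$. In the invertible case, the identity
$$L^{-1}=Q+KQ+KL^{-1}K'$$
transfers the uniform bounds. So the Fredholm, invertibility and uniform boundedness statements of Theorem 1 hold on these spaces for every $m\in\mathbb R$.

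**Lower half plane.** Our class of families is preserved by $P(\sigma)\mapsto P(\bar\sigma)^*$, and $\overline{\Theta(\sigma)}=\Theta(\bar\sigma)$. By Lemma 4, the adjoint of $L$ on its maximal domain in $H^s$ is $L^*$ on its maximal domain in $H^{-s}$. Taking adjoints therefore gives the same statements for $\operatorname{Im}\sigma\le0$. There the inequalities in (A1) and (A2) are reversed, with $\liminf$ and $\limsup$ interchanged.
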